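# Normal forms for weighted Cartan matrices of locally gentle and skew-gentle algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bessenrodt and Holm computed the determinant of the weighted Cartan matrix of a locally gentle quiver. We determine the matrix itself up to unimodular equivalence. Unless the quiver is 2-regular, polynomial row and column operations make it diagonal, with one entry for each factor of their formula. This holds with noncommuting weights, and also for skew-gentle algebras of any dimension. For 2-regular quivers with at least two vertices, we prove that the generic matrix has no diagonal form, and we compute the Smith–McMillan form of every nonsingular specialization to a principal ideal domain.

## 1. Introduction

### Setting

Let $Q$ be a finite connected quiver and $K$ a field. Paths are composed from left to right. The pair $(Q,I)$ is *locally gentle* if:

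- the ideal $I\subset KQ$ is generated by paths of length two;
- each vertex has at most two incoming and at most two outgoing arrows;
- for each arrow $a$, at most one path $ab$ of length two lies in $I$ and at most one lies outside $I$, and likewise for paths $ba$.

Fix a possibly empty set $\mathrm{Sp}$ of *special* vertices. Each must have at most one incoming arrow $a$ and at most one outgoing arrow $b$, with $ab\in I$ if both exist. Add a loop $\varepsilon_i$ at each special vertex, and impose the relations $I$ and $\varepsilon_i^2=\varepsilon_i$. The result is a *locally skew-gentle* algebra $A$. This is the definition of [GP] without the requirement of finite dimension. If $\mathrm{Sp}=\emptyset$, then $A=KQ/I$.

Let $E$ consist of the idempotents $e_i$ for $i\notin\mathrm{Sp}$, and $\varepsilon_i,\ e_i-\varepsilon_i$ for $i\in\mathrm{Sp}$. Put $n=|E|$. Erasing the special loops gives a decomposition $A=\bigoplus_p A_p$ over the paths $p$ of $Q$.

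Take noncommuting variables $x_a$ for $a\in Q_1$, and set $w(a_1\cdots a_l)=x_{a_1}\cdots x_{a_l}$. The *weighted Cartan matrix* $C$ has entries
$$C_{ee'}=\sum_p\dim_K(eA_pe')\,w(p)\in\mathbb Z\langle\langle x\rangle\rangle\qquad(e,e'\in E).$$
For $\mathrm{Sp}=\emptyset$ and commuting variables, this is the matrix of [BH2].

A *cycle* is a closed path $a_1\cdots a_l$ with $l\geq1$ distinct arrows, taken up to rotation. Read its indices modulo $l$. It is a *relation cycle* if every $a_ja_{j+1}$ lies in $I$. It is *permitted* if $a_ja_{j+1}\notin I$ whenever the middle vertex is not special. Denote these two sets of cycles by $\mathcal Z$ and $\mathcal P$, and put
$$g_Z=1-(-1)^{l(Z)}w(Z)\quad(Z\in\mathcal Z),\qquad f_P=1-w(P)\quad(P\in\mathcal P).$$

We call $Q$ *2-regular* if every vertex has two incoming and two outgoing arrows. This forces $\mathrm{Sp}=\emptyset$.

### Previous results

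The main theorem of Bessenrodt and Holm [BH2] states that, for $\mathrm{Sp}=\emptyset$ and commuting variables,
$$\det C=\prod_{Z\in\mathcal Z}g_Z\Big/\prod_{P\in\mathcal P}f_P.\tag{1}$$

They obtained diagonal forms in the finite-dimensional case $\mathcal P=\emptyset$. These cover gentle and skew-gentle algebras with all $x_a=q$ [BH1, Theorems 1 and 2], and gentle algebras with commuting weights [BH2, Proposition 4.1]. Their infinite-dimensional argument extracts nonunit factors from rows and columns, so it gives only the determinant.

Several other results are related. Igusa [Ig] expresses graded Cartan determinants through cyclic homology. Gnedin [Gn] computes the rank and determinant of the integer Cartan matrix of a gentle order. Kaygun [Kay] studies the local Smith exponents at $q=1$ of rational matrix Hilbert series. Jiménez González and Mróz [JM] compute Coxeter polynomials of gentle algebras, and Mróz [Mr] refines their factorization.

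To my knowledge, the diagonal forms of [BH1, BH2] are the strongest known global normal forms for these matrices.

### New results

**Theorem A.** *Suppose that $Q$ is not 2-regular. There are products $U,V$ of elementary matrices over $\mathbb Z\langle x\rangle$ such that*
$$UCV=\operatorname{diag}\big((g_Z)_{Z\in\mathcal Z},\ (f_P^{-1})_{P\in\mathcal P},\ 1,\dots,1\big),$$
*where each cycle is read from a suitable starting arrow.*

Here an elementary matrix differs from the identity in one off-diagonal entry. The identity specializes to any commutative ring in which the $f_P$ become invertible. The next theorem shows that the hypothesis is sharp, apart from the trivial case $n=1$.

**Theorem B.** *Suppose that $Q$ is 2-regular and $n\ge2$. Let the variables commute, and let $k$ be any field. There are no invertible matrices $U,V$ over $k[x_a^{\pm1}:a\in Q_1]$ for which $UCV$ is diagonal. The same holds after adjoining an identity block to $C$.*

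Over a principal ideal domain $R$, every nonsingular matrix with entries in the fraction field is $\mathrm{GL}_n(R)$-equivalent to its *Smith–McMillan form* $\operatorname{diag}(b_i/a_i)$. Here the fractions are reduced, $b_1\mid\dots\mid b_n$ and $a_n\mid\dots\mid a_1$. The form is determined by its nonunit numerators and denominators.

For a closed path $\gamma=a_1\cdots a_l$, let $r(\gamma)$ be the number of indices $j$ modulo $l$ with $a_ja_{j+1}\in I$.

**Theorem C.** *Suppose that $Q$ is 2-regular. Take weights $x_a$ in a principal ideal domain $R$ such that all $f_P$ and $g_Z$ are nonzero. Put*
$$\delta=\gcd_{\gamma\text{ a cycle}}\big(1-(-1)^{r(\gamma)}w(\gamma)\big),\qquad \omega=\prod_{a\in Q_1}x_a,\qquad\theta=\gcd(\delta^2,1-\omega).$$
*Let $d_1\mid\dots\mid d_m$ be the invariant factors of $\operatorname{diag}(f_P)_{P\in\mathcal P}$, units included. Define*
$$d_1'=\gcd\Big(\frac{d_1}{\delta},\frac{1-\omega}{\theta}\Big),\qquad d_2'=\frac{d_1d_2}{\theta d_1'}\ \ (\text{if }m\ge2),\qquad d_i'=d_i\ \ (i\ge3).$$
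*The nonunit denominators of the Smith–McMillan form of $C$ are the nonunits among the $d_i'$. The nonunit numerators are obtained by the same rule from $\operatorname{diag}(g_Z)_{Z\in\mathcal Z}$.*

Thus the 2-regular answer also involves cycles that mix relations and nonrelations. These do not appear in (1).

Section 6 gives two applications: the Jordan form of the Coxeter transformation of a gentle algebra with nonsingular Cartan matrix, and the Smith form of the graded Cartan matrix of a Brauer graph algebra.

**Sources of the methods.** The encoding in Section 2 is the usual ribbon-graph or glued-chain description; see [PPP, BD, JM]. Splitting off a relation cycle by deleting a vertex comes from [BH1]. For gentle quivers with commuting weights, the duality in Lemma 2 is [BH2, Proposition 3.1]. Section 4 adapts the reachability and observability method of linear systems theory [Kai].

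## 2. Weighted maps

A *weighted map* $M=(H,\sigma,\iota,x)$ consists of a finite nonempty set $H$ of *darts*, a permutation $\sigma$, an involution $\iota$, and a weight $x_h$ for each dart. A dart is *fixed* if $\iota h=h$. The map is *connected* if $\langle\sigma,\iota\rangle$ is transitive. Put $\varphi h=\iota(\sigma h)$.

For a $\sigma$-cycle $P=(h_1,\dots,h_l)$, set $f_P=1-x_{h_1}\cdots x_{h_l}$. For a $\varphi$-cycle $Z=(h_1,\dots,h_l)$, set $g_Z=1-(-x_{h_1})\cdots(-x_{h_l})$. A cycle of either kind is *null* if it contains a dart of weight zero.

Let $E(M)$ have one element $\{h,\iota h\}$ for each two-element $\iota$-orbit, and two elements $h^+,h^-$ for each fixed dart. We use three matrices, whose unlisted entries are zero:

- $W$ is the $H\times H$ matrix with $W_{h,\sigma h}=x_h$.
- $J$ is the permutation matrix of $\iota$.
- $B$ is the $E(M)\times H$ matrix whose row $\{h,\iota h\}$ has ones at $h$ and $\iota h$, and whose rows $h^\pm$ each have a one at $h$.

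Writing $\mathbf 1$ for an identity matrix, we have $B^\top B=\mathbf 1+J$ and $JB^\top=B^\top$. Whenever $\mathbf 1-W$ is invertible, define
$$C(M)=\mathbf 1+B(\mathbf 1-W)^{-1}WB^\top .$$
As a power series, $(\mathbf 1-W)^{-1}W$ counts the walks of positive length along $\sigma$.

**Lemma 1.** *There is a connected weighted map $M$ with $C(M)=C$, each of whose weights is zero or a variable $x_a$. Its non-null $\sigma$-cycles are the permitted cycles, and its non-null $\varphi$-cycles are the relation cycles. It has a fixed dart or a zero weight exactly when $Q$ is not 2-regular.*

*Proof.* Give each special vertex one fixed dart. Give every other vertex two darts, exchanged by $\iota$. By the gentle axioms, we can attach the head and tail of each arrow to darts at the corresponding vertices so that:

- each dart carries at most one head and at most one tail;
- at a nonspecial vertex, $ab\notin I$ exactly when the head of $a$ and the tail of $b$ share a dart.

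The arrows now form disjoint directed cycles and directed paths on $H$. Call these paths *threads*, allowing length zero. Close each thread with a new arrow of weight zero. Let $\sigma h$ and $x_h$ be the head and the weight of the arrow leaving $h$.

If $a$ leaves $h$ and $ab\in I$, then $b$ leaves $\varphi h$. The assertions about cycles and connectedness follow. There are $|H|-|Q_1|$ threads, which gives the last assertion.

It remains to compare the matrices. The algebra $A$ has a basis of paths avoiding the generators of $I$ and the $\varepsilon_i^2$. Hence, for a path $p$ of positive length in $Q$, we have $A_p\ne0$ exactly when $p$ follows $\sigma$. A basis of $A_p$ is then obtained by inserting $\varepsilon_i$ at every passage through a special vertex, and optionally at special endpoints. So $\dim eA_pe'=1$ for each $e$ at the source of $p$ and each $e'$ at its target. The trivial paths contribute $\mathbf 1$. ∎

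The *dual* of $M$ is $M^\#=(H,\varphi,\iota,-x)$. Its weight matrix is $-WJ$. Duality is an involution, and it exchanges the families $(f_P)$ and $(g_Z)$.

**Lemma 2.** *Over $\mathbb Z\langle\langle x\rangle\rangle$ or a field, $C(M^\#)=C(M)^{-1}$ whenever both Cartan matrices are defined.*

*Proof.* Put $X=(\mathbf 1-W)^{-1}W$ and $Y=-W(\mathbf 1+JW)^{-1}$. Since $JB^\top=B^\top$, we have $C(M^\#)=\mathbf 1+BYB^\top$. Therefore
$$C(M)C(M^\#)=\mathbf 1+B\big(X+Y+X(\mathbf 1+J)Y\big)B^\top .$$
Multiplying the expression in parentheses by $\mathbf 1-W$ on the left and by $\mathbf 1+JW$ on the right gives
$$W(\mathbf 1+JW)-(\mathbf 1-W)W-W(\mathbf 1+J)W=0 .$$
Exchanging $M$ and $M^\#$ gives the product in the other order. ∎

For commuting weights, Sylvester's determinant identity gives
$$\det C(M)=\det\big(\mathbf 1+X(\mathbf 1+J)\big)=\frac{\det(\mathbf 1+WJ)}{\det(\mathbf 1-W)} .$$
This recovers (1), for every choice of $\mathrm{Sp}$.

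## 3. Proof of Theorem A

In this section $R=\mathbb Z\langle x\rangle$, and every weight is zero or plus or minus a nonempty word. Write $X\sim Y$ if $Y=UXV$ for products $U,V$ of elementary matrices over $R$. This relation is compatible with inversion and direct sums, and it allows diagonal entries to be permuted. Write $X_{\hat e}$ for $X$ with row and column $e$ deleted.

**Lemma 3.** *Let $Z$ be the $\varphi$-cycle of a dart $h$, read from $h$. Suppose that one of the following holds:*

*(a) $h$ is fixed, and $e=h^+$;*

*(b) $Z$ is non-null, $h'=\iota h$ lies on a null $\varphi$-cycle, and $e=\{h,h'\}$.*

*Then $C(M)\sim(g_Z)\oplus C(M)_{\hat e}$.*

*Proof.* Put $g=g_Z$ and $N=C(M^\#)$. The entries of $N$ count walks along $\varphi$ with weights $-x$.

A walk starting at $h$ consists of full turns around $Z$, each of weight $1-g$, followed by a walk shorter than $Z$. A walk ending at $h$ consists of a walk shorter than $Z$ followed by full turns.

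In case (b), only finitely many walks from or to $h'$ have nonzero weight. None of these joins $h'$ and $h$, and none of positive length returns from $h'$ to $h'$. Thus in both cases
$$N_{ee}=g^{-1},\qquad N_{ee'}\in g^{-1}R,\qquad N_{e'e}\in Rg^{-1}.$$

Gaussian elimination at the pivot $N_{ee}$ therefore has multipliers in $R$. Placing $e$ first, we obtain
$$N=\begin{pmatrix}1&0\\ v&\mathbf 1\end{pmatrix}\begin{pmatrix}g^{-1}&0\\0&S\end{pmatrix}\begin{pmatrix}1&u\\0&\mathbf 1\end{pmatrix}$$
with $u,v$ over $R$. By Lemma 2,
$$C(M)=\begin{pmatrix}1&-u\\0&\mathbf 1\end{pmatrix}\begin{pmatrix}g&0\\0&S^{-1}\end{pmatrix}\begin{pmatrix}1&0\\-v&\mathbf 1\end{pmatrix}.$$
The lower right block of this product is $S^{-1}$. Hence $S^{-1}=C(M)_{\hat e}$. ∎

Call $M$ *good* if
$$C(M)\sim\operatorname{diag}\big((g_Z),(f_P^{-1}),1,\dots,1\big),$$
where $Z$ and $P$ run over the non-null cycles, read from suitable darts. By Lemma 2, $M$ is good if and only if $M^\#$ is good.

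By Lemma 1, it suffices to show that every connected map with a fixed dart or a zero weight is good. We use induction on $n=|E(M)|$.

If $n=1$, then $H=\{h,h'\}$ with $h'=\iota h$, and we may assume $x_{h'}=0$. If $\sigma=\iota$, then $\varphi$ is the identity and $C(M)=(1+x_h)$, so $M$ is good. The case $\sigma=\mathrm{id}$ is dual. Now let $n\ge2$.

**Case 1: there is a fixed dart $h$.** Let $Z$ be its $\varphi$-cycle. Form $M'$ by adding a dart $h'$ with $\sigma h'=h'$ and $x_{h'}=0$, and letting $\iota$ exchange $h$ and $h'$. Then $M'$ is connected and $C(M')=C(M)_{\hat e}$ for $e=h^+$.

The new $\sigma$-cycle is null. The only change to the $\varphi$-cycles is that $h'$ is inserted into $Z$ just before $h$, which makes this cycle null. By induction $M'$ is good, so $M$ is good by Lemma 3(a).

In the remaining cases there are no fixed darts, so some weight is zero.

**Case 2: some $\varphi$-cycle is non-null.** The union of the null $\varphi$-cycles is nonempty, proper and $\varphi$-stable. By connectedness it is not $\iota$-stable. So there are darts $h,h'$ as in Lemma 3(b). Put $e=\{h,h'\}$ and $H'=H\setminus e$.

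The permutation $\sigma$ fixes neither $h$ nor $h'$, since otherwise they would lie on the same $\varphi$-cycle. It does not exchange them, since $M$ is connected and $n\ge2$. Hence every $\sigma$-cycle meets $H'$.

For $c\in H'$, let $j\ge1$ be least with $\sigma^jc\in H'$, and set
$$\sigma'c=\sigma^jc,\qquad x'_c=x_cx_{\sigma c}\cdots x_{\sigma^{j-1}c}.$$
The map $M'=(H',\sigma',\iota,x')$ has the same weighted walks between darts of $H'$ as $M$. So $C(M')=C(M)_{\hat e}$, and the $\sigma$-cycles keep their weights.

If $\varphi c\in H'$, then $\varphi'c=\varphi c$ and $x'_c=x_c$. Thus all $\varphi$-cycles avoiding $e$ are unchanged. Write the other two as
$$(h,a_1,\dots,a_k)\quad\text{and}\quad(h',b_1,\dots,b_l).$$
We have $k+l>0$, since $\sigma$ does not exchange $h$ and $h'$. Using $\sigma=\iota\varphi$, we find:

- If $k,l>0$, then $\varphi'a_k=b_1$ and $\varphi'b_l=a_1$, with $x'_{a_k}=x_{a_k}x_{h'}$ and $x'_{b_l}=x_{b_l}x_h$.
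- If $k=0$, then $\varphi'b_l=b_1$, with $x'_{b_l}=x_{b_l}x_hx_{h'}$.
- If $l=0$, then $\varphi'a_k=a_1$, with $x'_{a_k}=x_{a_k}x_{h'}x_h$.

In each case the two cycles merge into one. All their old weights occur as factors, so the merged cycle is null.

The map $M'$ is connected. Indeed, a component avoiding the merged cycle would be stable under both $\varphi$ and $\iota$ in $M$. By induction $M'$ is good, so $M$ is good by Lemma 3(b).

**Case 3: some $\sigma$-cycle is non-null.** Apply Case 2 to $M^\#$.

**Case 4: all cycles of both kinds are null.** Then $W$ and $WJ$ are nilpotent, so $C(M)\in\mathrm{GL}_n(R)$ by Lemma 2. We show that $C(M)\sim\mathbf 1$ by induction on the number of nonzero weights. If there are none, then $C(M)=\mathbf 1$.

Otherwise, choose $h$ with $x_h\neq0$ and $x_{\sigma^{-1}h}=0$. Obtain $M'$ by replacing $x_h$ with zero. In a walk of nonzero weight, the step leaving $h$ can only come first. Therefore $C(M)$ and $C(M')$ differ only in row $\{h,\iota h\}$.

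So $T=C(M)C(M')^{-1}\in\mathrm{GL}_n(R)$ agrees with $\mathbf 1$ outside that row. Its diagonal entry in that row is a unit of $\mathbb Z\langle x\rangle$ with constant term $1$, and hence equals $1$. Thus $T$ is a product of elementary matrices. This completes both inductions. ∎

## 4. The pole module and Theorem B

Let $R$ be a commutative domain with fraction field $F$. For $X\in M_n(F)$, define its *pole module*
$$\Pi(X)=(R^n+XR^n)/R^n\subset(F/R)^n .$$
Its isomorphism class is unchanged by $\mathrm{GL}_n(R)$-equivalence and by adjoining an identity block. Its formation commutes with localization. If $R$ is factorial and the fractions $b_i/a_i$ are reduced, then
$$\Pi\big(\operatorname{diag}(b_i/a_i)\big)\cong\bigoplus_i R/(a_i).\tag{2}$$

In this section and the next, $M$ is a connected map without fixed darts. Its weights lie in $R$, all $f_P$ are nonzero, and $C=C(M)$. Such maps are exactly those of weighted 2-regular quivers: the vertices are the $\iota$-orbits, each dart $h$ is an arrow from its own orbit to that of $\sigma h$, and the relations are the paths $h\cdot\varphi h$.

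A *route* is a sequence of steps $h\to\sigma h$, of weight $x_h$, and steps $h\to\iota h$, of weight $-1$. By connectedness, there is a route from any dart to any other. Let $\mathfrak j\subset R$ be the ideal generated by the elements $1-\operatorname{weight}(\rho)$, for all closed routes $\rho$.

Cancel cyclically consecutive $\iota$-steps in a closed route. What remains is either empty or a closed path $\gamma$ of $Q$, with one $\iota$-step at each relation. Its weight is then $(-1)^{r(\gamma)}w(\gamma)$, and every closed path arises in this way. A closed path that repeats an arrow splits there into two closed paths, and these signed weights multiply. Hence
$$\mathfrak j=\big(1-(-1)^{r(\gamma)}w(\gamma):\ \gamma\text{ a cycle}\big).$$

Modulo $\mathfrak j$, every closed route has weight one. Fix a dart $h_0$, and let $\lambda_h\in R/\mathfrak j$ be the weight of a route from $h_0$ to $h$. Appending a fixed return route shows that $\lambda_h$ is a well-defined unit. These units satisfy
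$$\lambda_{\sigma h}=x_h\lambda_h,\qquad\lambda_{\iota h}=-\lambda_h.\tag{3}$$

Put $G=R^H/(\mathbf 1-W)R^H$. It has generators $[h]$ and relations $[\sigma h]=x_h[h]$. Therefore
$$G\cong\bigoplus_P R/(f_P),$$
and any dart of $P$ generates the summand for $P$. Define
$$\chi:G\to R/\mathfrak j,\quad[h]\mapsto\lambda_h,\qquad\qquad\psi=B(\mathbf 1-W)^{-1}:G\to(F/R)^n.$$

**Lemma 4.** *The map $\chi$ is surjective, and $\Pi(C)=\psi(\ker\chi)$. Moreover, $(\mathbf 1-W)^{-1}$ identifies $\ker\psi$ with*
$$\big\{(\lambda_h^{-1}\xi)_{h\in H}:\ \xi\in F/R,\ \mathfrak j\xi=0\big\}.$$

*Proof.* The quotient of $G$ by the image of $B^\top$ has the additional relations $[\iota h]=-[h]$. In this quotient, a route of weight $c$ from $h$ to $h'$ gives $[h']=c[h]$. So the quotient is generated by any one dart and is annihilated by $\mathfrak j$. Since $\chi$ factors through it and $\chi[h_0]=1$, the map $\chi$ identifies it with $R/\mathfrak j$.

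Thus $\ker\chi$ is the image of $B^\top$. Since $C\equiv B(\mathbf 1-W)^{-1}B^\top$ modulo $M_n(R)$, we obtain $\Pi(C)=\psi(\ker\chi)$.

The matrix $(\mathbf 1-W)^{-1}$ identifies $G$ with the set of $z\in(F/R)^H$ satisfying $z_h=x_hz_{\sigma h}$ for all $h$. The kernel of $\psi$ is cut out by the further equations $z_h=-z_{\iota h}$. Together, these say that $z_h=cz_{h'}$ for every route of weight $c$ from $h$ to $h'$. So each coordinate is a multiple of every other, $\mathfrak j$ annihilates all of them, and $z_h=\lambda_h^{-1}z_{h_0}$. The converse follows from (3). ∎

**Proof of Theorem B.** We may assume that $k$ is algebraically closed. The ring $k[x^{\pm1}]$ has dimension $2n$.

By (3), every zero of $\mathfrak j$ has the form $x_h=\lambda_{\sigma h}/\lambda_h$, where $\lambda\in(k^\times)^H$ and $\lambda_{\iota h}=-\lambda_h$. Conversely, every such point is a zero of $\mathfrak j$. There are $n$ free parameters, and scaling $\lambda$ does not change $x$. So the zero set is nonempty and has dimension at most $n-1$.

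Let $R$ be the localization of $k[x^{\pm1}]$ at a minimal prime over $\mathfrak j$. It is a regular local ring of dimension $d\ge n+1\ge3$. The module $R/\mathfrak j$ is nonzero and has finite length. By the Auslander–Buchsbaum formula, its projective dimension is $d$.

If $\mathfrak j$ annihilates the class in $F/R$ of a reduced fraction $b/a$, then $\mathfrak j\subset(a)$. Since $\mathfrak j$ has height $d>1$, the element $a$ is a unit. Hence $\ker\psi=0$, and Lemma 4 gives an exact sequence
$$0\to\Pi(C)\to\bigoplus_P R/(f_P)\to R/\mathfrak j\to0 .$$

The middle term has projective dimension at most one. If $C$ were diagonalizable, even after adjoining an identity block, then by (2) the same bound would hold for $\Pi(C)$. The projective dimension of $R/\mathfrak j$ would then be at most two, a contradiction. ∎

## 5. Proof of Theorem C

Now $R$ is a principal ideal domain and $\mathfrak j=(\delta)$. By (2), the nonunit denominators are the invariant factors of $\Pi(C)$. The nonunit numerators are those of $\Pi(C^{-1})$.

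Duality preserves $\mathfrak j$, because a $\varphi$-step of weight $-x_h$ is a $\sigma$-step followed by an $\iota$-step. It preserves $\omega$, because $|H|=2n$ is even. By Lemma 2, it therefore suffices to compute $\Pi(C)$.

All the formulas commute with localization, so we may assume that $R$ is a discrete valuation ring. Number the $f_P$ so that $f_1\mid\dots\mid f_m$. We may take $d_i=f_i$, and we have $\delta\mid f_1$.

Put $s=f_1+\dots+f_m$. Since $\omega=\prod_i(1-f_i)$, we have $1-\omega\equiv s\pmod{f_1^2}$. It follows that
$$\theta=\gcd(\delta^2,s),\qquad\delta\mid\theta,\qquad d_1'=\gcd(f_1/\delta,\ s/\theta).\tag{4}$$
For the last equality, note that $\theta\mid f_1\delta$, so $f_1/\delta$ divides $f_1^2/\theta$.

If $\delta$ is a unit, Lemma 4 gives $\Pi(C)\cong G$. This is the assertion, because then $d_i'=d_i$ up to units. Assume from now on that $\delta$ is not a unit.

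**Step 1: a generator of $\ker\psi$.** By (3), all weights are units. On each $\sigma$-cycle $P=(h_1,\dots,h_l)$, lift the $\lambda_h$ to units of $R$ so that $\lambda_{h_{j+1}}=x_{h_j}\lambda_{h_j}$ holds exactly for $j<l$. Put $y_P=\lambda_{h_l}^{-1}[h_l]$. This element generates the summand $R/(f_P)$ of $G$, and $\chi(y_P)=1$. Write $y_i$ for the generator belonging to $f_i$.

By Lemma 4, $\ker\psi$ is generated by the class $\kappa$ of $(\mathbf 1-W)z$, where $z_h=\lambda_h^{-1}/\delta$. On the cycle $P$, this vector vanishes except at $h_l$, where its value is $\lambda_{h_l}^{-1}f_P/\delta$. Thus
$$\kappa=\sum_{i=1}^m\frac{f_i}{\delta}\,y_i .$$

**Step 2: a change of generators.** For $i\ge2$ put $\eta_i=y_i-y_1$, and put $\eta=\sum_{i\ge2}(f_i/f_2)\eta_i$. If $m=1$, omit these elements throughout.

The elements $y_1,\eta,\eta_3,\dots,\eta_m$ generate $G$ and are annihilated by $f_1,f_2,\dots,f_m$, respectively. Comparing lengths shows that they give a direct sum decomposition with exactly these annihilators. In this decomposition,
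$$\ker\chi=R\,\delta y_1\oplus R\eta\oplus\bigoplus_{i\ge3}R\eta_i,\qquad\kappa=\frac s\delta\,y_1+\frac{f_2}\delta\,\eta .$$

For $c\in R$, we have $c\kappa\in\ker\chi$ exactly when $\delta^2\mid cs$. By (4), this means that $\delta^2/\theta$ divides $c$. Hence $\ker\chi\cap\ker\psi$ is generated by
$$\frac{\delta^2}{\theta}\kappa=\frac s\theta\,(\delta y_1)+\frac{f_2\delta}\theta\,\eta .$$

**Step 3: the quotient.** By Lemma 4, $\Pi(C)\cong\ker\chi/(\ker\chi\cap\ker\psi)$. If $m=1$, this is $R/(f_1/\delta,\ s/\theta)=R/(d_1')$.

If $m\ge2$, it is the direct sum of $\bigoplus_{i\ge3}R/(f_i)$ and the cokernel of
$$\begin{pmatrix}f_1/\delta&0&s/\theta\\0&f_2&f_2\delta/\theta\end{pmatrix}.$$
The entries of the second row are multiples of $f_1/\delta$, since $f_2\delta/\theta=(f_2/\delta)(\delta^2/\theta)$. So the gcd of all entries is $d_1'$, by (4).

The $2\times2$ minors are $f_1f_2/\delta$, $f_1f_2/\theta$ and $-sf_2/\theta$. Since $\delta\mid\theta$ and $f_1\mid s$, their gcd is $f_1f_2/\theta$. The invariant factors of this matrix are therefore $d_1'$ and $d_2'$.

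Finally, its cokernel is annihilated by $f_2$. So $d_2'\mid f_2$, and $d_1',\dots,d_m'$ form a divisibility chain. ∎

## 6. Consequences

In Theorem C we always have $\delta\mid d_1\mid 1-\omega$. If $1-\omega$ is nonzero and squarefree, the formulas therefore reduce to
$$\theta=\delta,\qquad d_1'=d_1/\delta,\qquad d_i'=d_i\quad(i\ge2).\tag{5}$$

### Positive gradings

**Corollary 5.** *Let $A$ be locally skew-gentle, and put $x_a=q^{\deg a}$ with all $\deg a>0$. The diagonal entries of the Smith–McMillan form of $C$ over $\mathbb C[q]$ have only simple poles and zeros. At $\zeta\in\mathbb C$, the numbers of entries with a pole and with a zero are, respectively,*
$$\#\{P:f_P(\zeta)=0\}-c\qquad\text{and}\qquad\#\{Z:g_Z(\zeta)=0\}-c .$$
*Here $c=1$ if $Q$ is 2-regular and $\delta(\zeta)=0$, and $c=0$ otherwise.*

*Proof.* All $f_P$ and $g_Z$ are squarefree, as is $1-\omega$ in the 2-regular case. Apply Theorem A or (5). ∎

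Suppose that $Q$ is not 2-regular and that $A$ is graded by path length. The poles at a primitive $d$-th root of unity $\zeta$ count the permitted cycles of length divisible by $d$. The zeros at $-\zeta$ do the same for relation cycles. So the normal form determines both multisets of cycle lengths. In (1), by contrast, a permitted cycle cancels a relation cycle of the same even length.

**Example.** Take arrows $a,b:1\to2$ and $c,d:2\to1$, with relations $ad,bc,db,ca$ and all weights $q$. This is one of the "critical" quivers of [BH2]. We have
$$C=\frac1{1-q^2}\begin{pmatrix}1+q^2&2q\\2q&1+q^2\end{pmatrix},\qquad\det C=1 .$$
Here $f_P=g_Z=1-\omega=1-q^4$ and $\delta=1+q^2$.

Over $\mathbb C[q]$, Theorem C gives $\operatorname{diag}\big((1-q^2)^{-1},\,1-q^2\big)$. Over $\mathbb F_2[q]$ we have $\theta=\delta^2$, and the theorem gives the identity matrix. Indeed, $C=\mathbf 1$ in characteristic two.

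### Coxeter transformations

Let $A=KQ/I$ be a finite-dimensional gentle algebra whose ordinary Cartan matrix $C_A$ is nonsingular. This includes every gentle algebra of finite global dimension. Its Coxeter matrix is $\Phi=-C_A^{-1}C_A^\top$.

In the construction of Lemma 1, give the original arrows weight $1$ and the arrows closing the threads weight $t$. Call the resulting map $M_t$.

To each $\varphi$-cycle with $k>0$ closing arrows and $l$ original arrows, assign the pair $(k,l)$. These are the Avella-Alaminos–Geiss pairs [AG] with positive first entry. Let $\nu$ be the number of pairs with $k+l$ even.

Put $\beta=1$ if the threads can be given signs so that the two darts at each vertex lie on threads of opposite sign. Otherwise put $\beta=0$.

The characteristic polynomial of $\Phi$ is given in [JM, Theorem C], and related periodicity results for unit forms of type $\mathbb A$ are in [JG]. The following result upgrades that polynomial to the Jordan form.

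**Corollary 6.** *Over $\mathbb C$, every eigenvalue of $\Phi$ other than $1$ is semisimple. The eigenvalue $1$ has exactly $\nu-\beta$ Jordan blocks of size two, exactly $|Q_1|-|Q_0|-\nu+2\beta$ blocks of size one, and no larger blocks. In particular, $\Phi$ has finite order if and only if $\nu=\beta$.*

*Proof.* Let $T$ be block diagonal, with one block for each thread, having ones on and above the diagonal and zeros below it. Since $BB^\top=2\cdot\mathbf 1$, we have $C_A=BTB^\top-\mathbf 1$. The weight matrix $W_t$ of $M_t$ satisfies
$$(1-t)(\mathbf 1-W_t)^{-1}=T+t(T^\top-\mathbf 1).$$
Hence
$$(1-t)\,C(M_t)=C_A+tC_A^\top=C_A(\mathbf 1-t\Phi).$$

There are $m=2n-|Q_1|>0$ cycles of $\sigma$, each with $f_P=1-t$. Thus $\omega=t^m$ and $\delta\mid1-t$. Applying (3) at $t=1$ shows that $\delta=(1-t)^\beta$.

A pair $(k,l)$ gives the squarefree polynomial $g_Z=1-(-1)^{k+l}t^k$. A $\varphi$-cycle without closing arrows gives a constant, which is nonzero by (1) because $\det C_A\ne0$.

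Apply (5) over $\mathbb C[t]$. At $t=1$, the diagonal entries of the Smith–McMillan form of $C(M_t)$ have order $-1$ in $m-\beta$ places, order $1$ in $\nu-\beta$ places, and order $0$ elsewhere. At every other point all orders are $0$ or $1$, and order $1$ occurs only at roots of unity.

Multiplication by $1-t$ raises each order at $t=1$ by one. The positive orders at $\zeta$ in the Smith form of $\mathbf 1-t\Phi$ are the Jordan block sizes for the eigenvalue $\zeta^{-1}$. The assertions follow. ∎

### Brauer graph algebras

Let $(Q,I)$ be 2-regular, and choose a multiplicity $\mu_P\ge1$ for each permitted cycle. For a dart $h$ on $P$, let $p_h$ be the path that starts with $h$ and goes $\mu_P$ times around $P$. Then
$$\Lambda=KQ/(I,\ p_h-p_{\iota h}:h\in H)$$
is a Brauer graph algebra, presented with redundant loops at truncated vertices; see [Sch]. Give the arrows positive degrees that make the relations homogeneous. By connectedness, all $p_h$ have the same degree $N$.

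**Corollary 7.** *For every field $k$, the Smith form over $k[q]$ of the graded Cartan matrix $C_\Lambda$ is $1-q^N$ times the form given by Theorem C for $x_a=q^{\deg a}$.*

*Proof.* The standard basis of $\Lambda$ consists of the trivial paths and the nontrivial initial subpaths of the $p_h$, with $p_h$ and $p_{\iota h}$ identified. Before this identification, those subpaths are counted by $(1-q^N)(C-\mathbf 1)$. Therefore
$$C_\Lambda=\mathbf 1+(1-q^N)(C-\mathbf 1)-q^N\mathbf 1=(1-q^N)\,C .\qquad∎$$
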